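\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title{The Dixmier property for Nambu-Poisson algebras of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Tang, Wang and Zhang proved the Dixmier property for $n$-Lie
Poisson algebras defined by a potential of degree at least $n+3$. We
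lower the bound to $n+1$ for every potential with an isolated
singularity. For the graded algebras defined by a generic potential we
lower it to $5$, independently of $n$, apart from one pair of values
and one family of counterexamples.
\end{abstract}

\maketitle

\section*{Introduction}

A Nambu-Poisson algebra has the \emph{Dixmier property} if all its
injective endomorphisms are bijective. For the polynomial ring in $n$
variables with the Jacobian bracket, this property is the Jacobian
conjecture, which Alp\"oge disproved in 2026 for $n\geq 3$; see
\cite{Ga}. Positive results have been obtained with Poisson valuations,
for $n=2$ in \cite{HTWZ1, HNTWWZ, GZ, Na} and for $n\geq 3$ in
\cite{HTWZ2}. We study the algebras of \cite{HTWZ2} in degrees not
covered there.

The base field $\Bbbk$ is algebraically closed of characteristic zero,
and $n\geq 3$. Morphisms between Nambu-Poisson algebras are required to
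preserve the bracket, and $Q(-)$ is the field of fractions.

\begin{construction}[{\cite[Construction 0.5]{HTWZ2}}]
\label{con0.1}
Let $\Omega\in\Bbbk[t_1,\dots,t_{n+1}]$ be homogeneous of degree
$d\geq 3$. It is an \emph{i.s.\ potential} if the origin is the only
common zero of the partial derivatives $\Omega_{t_i}$.
\begin{enumerate}
\item $A_\Omega$ is the polynomial ring with the bracket
$$\{g_1,\dots,g_n\}=
\frac{\partial(g_1,\dots,g_n,\Omega)}{\partial(t_1,\dots,t_{n+1})}.$$
\item $P_{\Omega-\xi}=A_\Omega/(\Omega-\xi)$ for $\xi\in\Bbbk$. For
$\xi=0$ this is written $P_\Omega$.
\end{enumerate}
A morphism between such algebras is \emph{linear} if it is induced by
$g\mapsto g\circ L$ for some $L\in GL_{n+1}(\Bbbk)$. We call $\Omega$
\emph{generic} if its coefficients are algebraically independent over
$\mathbb Q$.
\end{construction}

A generic form is an i.s.\ potential, and a very general complex form
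is generic.

For i.s.\ potentials with $d\geq n+3$, Huang, Tang, Wang and Zhang show
that $P_{\Omega-\xi}$ and $Q(P_{\Omega-\xi})$ have the Dixmier
property. They also show that $P_{\Omega-\xi}$ and $A_\Omega$ have the
same automorphisms as their fraction fields
\cite[Theorems 0.7, 0.8 and 0.11]{HTWZ2}, and they ask about degree
$n+2$. Their proofs recover the algebra from the $1$-valuations of its
fraction field. For $d\leq n+2$ the negative of the degree is itself a
$1$-valuation, and this recovery fails. For $d\leq n$ the hypersurface
$\Proj P_\Omega$ is Fano, and there are nontrivial valuations of
arbitrarily negative weight. Our main result concerns this last range.

\begin{theorem}
\label{thm0.2}
Let $\Omega$ be generic of degree $d$, where $5\leq d\leq n$ and
$(n,d)\neq(6,5)$. Let $\Omega'$ be any i.s.\ potential of degree $d$.
\begin{enumerate}
\item Every injective morphism $P_{\Omega'}\to P_\Omega$ is a linear
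isomorphism.
\item Every injective morphism $A_{\Omega'}\to A_\Omega$ is a linear
isomorphism.
\item Let $\xi\neq 0$, let $N=Q(P_{\Omega-\xi})$, and let $\phi$ be an
injective endomorphism of $P_{\Omega-\xi}$. If $[N:\phi(N)]$ is odd,
then $\phi$ is a linear automorphism.
\end{enumerate}
In particular $P_\Omega$ and $A_\Omega$ have the Dixmier property.
Their injective endomorphisms are the maps $t\mapsto\zeta t$ with
$\zeta^{n+1-d}=1$.
\end{theorem}

From degree $n+1$ on, no genericity is needed.

\begin{theorem}
\label{thm0.3}
Let $\Omega$ be an i.s.\ potential of degree $d\geq n+1$.
\begin{enumerate}
\item For all $\xi\in\Bbbk$, both $P_{\Omega-\xi}$ and
$Q(P_{\Omega-\xi})$ have the Dixmier property.
\item $A_\Omega$ has the Dixmier property if and only if $d\neq n+1$.
\item $\Aut_{Poi}(Q(A_\Omega))=\Aut_{Poi}(A_\Omega)
=\Aut_{Poi}(P_\Omega)$, and all these automorphisms are linear.
\item The equality
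$\Aut_{Poi}(Q(P_{\Omega-\xi}))=\Aut_{Poi}(P_{\Omega-\xi})$ holds if
$d=n+1$ and $\xi\neq0$. It fails if $d\in\{n+1,n+2\}$ and $\xi=0$. It
also fails if $\Omega=\sum_i t_i^{n+2}$ and $\xi\neq 0$.
\end{enumerate}
\end{theorem}

Part (4) shows that the bound $n+3$ in \cite[Theorem 0.7]{HTWZ2} cannot
be lowered to $n+2$. The two theorems together give a bound that does
not involve $n$.

\begin{corollary}
\label{cor0.4}
Let $\Omega$ be generic of degree $d\geq5$, with $(n,d)\neq(6,5)$. Then
$P_\Omega$ has the Dixmier property, and $A_\Omega$ has it exactly when
$d\neq n+1$.
\end{corollary}

The idea behind Theorem \ref{thm0.2} is to compare the lowest and the
highest homogeneous parts of an endomorphism of $P_\Omega$. The weight
of the valuation at the origin forces the lowest part to be an
automorphism of $Y=\Proj P_\Omega$. If the endomorphism is not linear,
the weight of the valuation at infinity forces the highest part to be a
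non-dominant self-map of $Y$. Rescaling joins these two parts by a
rational curve defined over $\Bbbk(Y)$. We rule out such a curve by
degenerating $Y$ to an anisotropic quadric bundle over a Calabi--Yau
variety.

\begin{remark}
\label{rem0.5}
The degeneration draws on earlier work.
\begin{enumerate}
\item Degenerations of the shape $g^2+\pi^2f$ go back to Mori.
Koll\'ar used them to prove non-ruledness of hypersurfaces \cite{Ko1};
see \cite{Fi} for an improved bound and \cite{CS} for consequences for
rational self-maps.
\item Quadric bundles are the special fibers in Schreieder's work on
stable irrationality \cite{Sc}. Stable irrationality is now known for
very general hypersurfaces of degree at least five \cite{Ho} and for
very general quartics of dimension at least seven \cite{BBPZ}. We need
a different property, namely Definition \ref{def2.1}, and we do not use
those theorems.
\item The result on quadrics that we use is due to Karpenko and
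Merkurjev \cite{KM}. Totaro applied results of this kind to
automorphisms of affine quadrics \cite{To}.
\end{enumerate}
\end{remark}

\begin{remark}
\label{rem0.6}
One would like to have the Dixmier property of $P_{\Omega-\xi}$ for all
$\xi$ and all i.s.\ potentials with $d\geq3$. We do not prove this. For
$d\leq n$ we leave open the non-generic potentials, the degrees $3$ and
$4$, the pair $(n,d)=(6,5)$, and the endomorphisms of even degree in
Theorem \ref{thm0.2}(3). We make no claim about the fraction fields
when $d\leq n$. Genericity is used only to verify Definition
\ref{def2.1} and to identify the linear automorphisms.
\end{remark}

Section \ref{sec1} collects facts about linear morphisms and weights of
valuations, and Section \ref{sec2} contains the degeneration argument.
Theorem \ref{thm0.2} is proved in Sections \ref{sec3} and \ref{sec4},
and Theorem \ref{thm0.3} in Section \ref{sec5}.

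\section{Preliminaries}
\label{sec1}

From now on $\Omega$ and $\Omega'$ are i.s.\ potentials of the same
degree $d\geq3$, and
$$d_0=d-n-1.$$
Put $X_\xi=\Spec P_{\Omega-\xi}$, and let $\overline X_\xi$ be its
closure in $\PP^{n+1}$. The divisor at infinity is the smooth
hypersurface $Y=\Proj P_\Omega$, of dimension $n-1$. The variety
$\overline X_\xi$ is smooth, except at the origin when $\xi=0$.

On the smooth locus of $X_\xi$ there is a nowhere vanishing $n$-form
$\omega$ such that
$$\rd g_1\wedge\dots\wedge\rd g_n=\{g_1,\dots,g_n\}\,\omega .$$
An embedding between the fraction fields of two such algebras preserves
the brackets if and only if it matches these forms. For a morphism
$\phi$ we write $f=(\phi(t_1),\dots,\phi(t_{n+1}))$. In the graded case
$f^{(j)}$ denotes the part of $f$ of degree $j$.

Let $\nu_\infty=-\deg$ be the valuation of $Q(P_{\Omega-\xi})$ along
$Y$. Let $\nu_0$ be the valuation of $Q(P_\Omega)$ that records the
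lowest degree occurring in an element of $P_\Omega$.

\begin{lemma}
\label{lem1.1}
\begin{enumerate}
\item Let $L\in GL_{n+1}(\Bbbk)$ satisfy $\Omega'\circ L=c\,\Omega$.
The induced map $A_{\Omega'}\to A_\Omega$, or $P_{\Omega'}\to
P_\Omega$, preserves the bracket if and only if $c=\det L$.
\item If $d_0\neq0$, then
$G_\Omega:=\{L\mid\Omega\circ L=\det(L)\,\Omega\}$ is finite. If
$\Omega$ is generic, then $G_\Omega$ consists of the scalars $\zeta$
with $\zeta^{d_0}=1$.
\item Every morphism $A_{\Omega'}\to A_\Omega$ or
$P_{\Omega'}\to P_\Omega$ has $f(0)=0$. A non-injective morphism
$P_{\Omega'}\to P_\Omega$ has $f=0$.
\item An injective endomorphism $\phi$ of $P_{\Omega-\xi}$ with
$\nu_\infty\circ\phi=\nu_\infty$ is a linear automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the chain rule.

(2) The group of projective automorphisms of $Y$ is finite, and it is
trivial for generic $\Omega$ \cite[Theorems 1 and 5]{MM}. A scalar
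$\zeta$ lies in $G_\Omega$ exactly when $\zeta^d=\zeta^{n+1}$.

(3) We have
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\Omega'_{t_i}(f)=\pm\{f_1,\dots,\widehat{f_i},\dots,f_{n+1}\}.
\end{equation}
All brackets vanish at the origin. So $f(0)$ is a common zero of the
$\Omega'_{t_i}$, and $f(0)=0$. If $P_{\Omega'}\to P_\Omega$ is not
injective, its image has transcendence degree less than $n$. The right
side of \eqref{E1.1.1} is then zero, which gives $f=0$.

(4) The hypothesis gives $f=Lt+b$ with $L$ invertible and $b$ constant.
The polynomial $\Omega(Lt+b)-\xi$ has degree $d$ and is divisible by
$\Omega-\xi$, so it is a scalar multiple of $\Omega-\xi$. Its part of
degree $d-1$ is $\sum_i b_i\Omega_{t_i}(Lt)$, which must vanish. The
$\Omega_{t_i}$ are linearly independent, so $b=0$.
\end{proof}

\begin{definition}
\label{def1.2}
A valuation of $Q(P_{\Omega-\xi})$ is \emph{divisorial} if it equals
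$e\ord_E$, where $e$ is a positive integer and $E$ is a prime divisor
on a smooth birational model. Its \emph{weight} is
$$a(e\ord_E)=e(1+\ord_E\omega).$$
\end{definition}

The form $\rd\log g_1\wedge\dots\wedge\rd\log g_n$ has at most a simple
pole along $E$, and a simple pole occurs for some choice of the $g_i$.
So $a(\nu)$ is the least $w$ for which $\nu$ is a $w$-valuation in the
sense of \cite{HTWZ2}. Let $\phi$ be a morphism between two of our
fields and let $\nu$ be divisorial. Then $\nu\circ\phi$ is divisorial,
and the ramification formula gives
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
a(\nu\circ\phi)=a(\nu).
\end{equation}

\begin{lemma}
\label{lem1.3}
We have $a(\nu_\infty)=d_0$ and $a(\nu_0)=-d_0$. Let $\nu$ be a
divisorial valuation of $Q(P_{\Omega-\xi})$, and put
$\rho=\min_i\nu(t_i)$.
\begin{enumerate}
\item If $\rho<0$, then $a(\nu)\geq-d_0\rho$, with equality only for
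$\nu=-\rho\,\nu_\infty$.
\item If $\rho>0$, then $\xi=0$ and $a(\nu)\geq-d_0\rho$, with equality
only for $\nu=\rho\,\nu_0$.
\item If $\rho=0$, then $a(\nu)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, $\omega$ has order $d_0-1$ along
$Y\subset\overline X_\xi$. It has order $-d_0-1$ along the exceptional
divisor of the blow-up of $X_0$ at the origin. This gives the two
weights.

In case (1) let $D=Y$, and in case (2) let $D$ be the exceptional
divisor. The center of $\nu$ lies on the smooth divisor $D$ of a
variety that is smooth along $D$. A local equation $z_1$ of $D$ has
$\nu(z_1)=|\rho|$. Extend $z_1$ to regular parameters $z_1,\dots,z_c$
at the generic point of the center. Since logarithmic forms have at
most simple poles,
$$a(\nu)\geq \sum_{i=1}^c\nu(z_i)+(\ord_D\omega)\,\nu(z_1)
=a(\ord_D)\,|\rho|+\sum_{i=2}^c\nu(z_i).$$
The last sum is positive unless the center is $D$. This proves (1) and
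(2). In case (3) the center meets the smooth locus of $X_\xi$, where
$\omega$ is regular.
\end{proof}

\section{Incompressibility of generic potentials}
\label{sec2}

A point of a variety $V$ with values in an extension field is called
\emph{generic} if its image is the generic point of the scheme $V$. If
$K'\supseteq\Bbbk(Y)$, the inclusion defines the \emph{tautological}
point of $Y(K')$.

\begin{definition}
\label{def2.1}
We say that $Y$ is \emph{$R$-incompressible} if the following holds.
Let $K'/\Bbbk(Y)$ be a finite extension of odd degree, and let
$\gamma:\PP^1_{K'}\to Y$ be a morphism such that $\gamma(0)$ is the
tautological point. Then $\gamma(\infty)$ is generic.
\end{definition}

We need two lemmas. For an anisotropic quadratic form $q$ over a field
$F$, with projective quadric $V$, let $i_1(q)$ be the Witt index of $q$
over $F(V)$. It is the smallest positive Witt index that $q$ has over
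an extension of $F$.

\begin{lemma}
\label{lem2.2}
Suppose that $q$ is anisotropic and $i_1(q)=1$. If $K''/F(V)$ is finite
of odd degree, then every point of $V(K'')$ is generic.
\end{lemma}

\begin{proof}
Karpenko and Merkurjev \cite[Theorem 3.1]{KM} prove the following. If
$W$ is a complete $F$-variety whose closed points all have even degree,
and $W$ has a closed point of odd degree over $F(V)$, then
$$\dim W\geq\dim V-i_1(q)+1.$$
Apply this to the closure $W\subseteq V$ of the image of the given
point. Its closed points have even degree by Springer's theorem. Hence
$W=V$.
\end{proof}

The next lemma is the specialization of $R$-equivalence; see
\cite{Ko3}. We include the short proof.

\begin{lemma}
\label{lem2.3}
Let $R$ be a discrete valuation ring with fraction field $K'$ and
residue field $k'$. Let $Z$ be a projective $R$-scheme with special
fiber $Z_0$, and let $\gamma:\PP^1_{K'}\to Z$ be an $R$-morphism. There
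are points $z_0,\dots,z_l\in Z_0(k')$ such that
\begin{enumerate}
\item $z_0$ and $z_l$ are the reductions of $\gamma(0)$ and
$\gamma(\infty)$, and
\item any two consecutive points are images of $k'$-points under a
morphism $\PP^1_{k'}\to Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\gamma$ extends to a morphism on a regular scheme obtained
from $\PP^1_R$ by blowing up finitely many closed points
\cite[Theorem 9.2.7]{Li}. It is enough to find such a chain on that
scheme, joining the reductions of the sections $0$ and $\infty$.

A chain exists on $\PP^1_R$. Given a chain, blow up a closed point $x$,
and lift the two sections and the nonconstant curves of the chain. The
lifted chain can break only between two $k'$-points lying over $x$. In
that case $x$ is $k'$-rational and the exceptional curve is
$\PP^1_{k'}$. Inserting this curve repairs the chain.
\end{proof}

\begin{construction}
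\label{con2.4}
Assume $5\leq d\leq n$ and $(n,d)\neq(6,5)$. Choose degrees
$d_1,\dots,d_r$ with sum $n+1$ from the table below, and put $b=n-r$.
$$
\begin{array}{l|l|l|l}
 &(d_1,\dots,d_r)&b&(c_1,\dots,c_r)\\ \hline
n\text{ odd}&(2,\dots,2)&r-1\geq2&(1,y_1,\dots,y_{r-1})\\
n\geq8\text{ even}&(2,\dots,2,1)&r-2\geq3&(1,y_1,\dots,y_{r-2},y_2y_3)\\
n=d=6&(3,2,2)&3&(1,y_1,y_2)
\end{array}
$$
Let $B\subset\PP^n_\CC$ be a smooth complete intersection of these
degrees. It has dimension $b$ and trivial canonical bundle, so it is
not uniruled. Choose affine coordinates $y_1,\dots,y_n$ centered at a
point of $B$, such that $y_1,\dots,y_b$ are local parameters of $B$
there. Let $g_1,\dots,g_r$ be the affine equations of $B$, and take
$c_i$ from the table. In each case $\deg(c_ig_i^2)\leq d$. Finally, put
$$c_0=y_1(y_1+y_2),\qquad F=\CC(B),\qquad
q=\sum_{i=0}^r c_iw_i^2 .$$
Let $V\subset\PP^r_F$ be the quadric $q=0$.
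\end{construction}

\begin{lemma}
\label{lem2.5}
The form $q$ is anisotropic over $F$, and $i_1(q)=1$.
\end{lemma}

\begin{proof}
Over an iterated Laurent series field, a diagonal form is anisotropic
if the values of its coefficients are distinct modulo twice the value
group. Indeed, the nonzero terms of $\sum c_iw_i^2$ then have distinct
values and cannot cancel. Taylor expansion embeds $F$ in both
$$F_1=\CC((y_2))((y_1))((y_3))\cdots((y_b))
\quad\text{and}\quad
F_2=\CC((y_1))((y_2))((y_3))\cdots((y_b)).$$

In $F_1$ the element $c_0=y_1y_2(1+y_1/y_2)$ is $y_1y_2$ times a
square. The monomials $y_1y_2,c_1,\dots,c_r$ are squarefree and
distinct. So $q$ is anisotropic over $F_1$, and hence over $F$.

In $F_2$ the element $c_0=y_1^2(1+y_2/y_1)$ is a square. As $c_1=1$ and
$-1$ is a square, $q$ is isotropic over $F_2$. Its restriction to the
hyperplane $w_0=0$ is still anisotropic. So the Witt index over $F_2$
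is exactly $1$.
\end{proof}

\begin{theorem}
\label{thm2.6}
If $\Omega$ is generic, $5\leq d\leq n$ and $(n,d)\neq(6,5)$, then $Y$
is $R$-incompressible.
\end{theorem}

\begin{proof}
Step 1: Choice of the potential. Let $h\in\CC[y_1,\dots,y_n]$ have
degree $d$, with coefficients algebraically independent over the field
generated by the coefficients of the $g_i$. Let $\Omega_\pi$ be the
homogenization in degree $d$ of
$$\sum_{i=1}^r c_ig_i^2+\pi^2(c_0+\pi h).$$
This is a generic form over $\CC((\pi))$. Call its hypersurface
$Y_\pi$.

Suppose that $Y$ is not $R$-incompressible. Then there are $K'$ and
$\gamma$ as in Definition \ref{def2.1}, and a proper closed subset of
$Y$ containing $\gamma(\infty)$. These data are defined over a
countable algebraically closed subfield of $\Bbbk$. Embed this subfield
in $\overline{\CC((\pi))}$ so that $\Omega$ goes to $\Omega_\pi$, and
extend scalars. The resulting data descend to
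$\Lambda=\CC((\pi^{1/e}))$ for some $e$. We may therefore assume that
$K'$ has odd degree over $K=\Lambda(Y_\pi)$, that $\gamma(0)$ is
tautological, and that $\gamma(\infty)$ is not a generic point of
$Y_\pi$ over $\Lambda$.

Step 2: A model. Let $\mathcal O=\CC[[\pi^{1/e}]]$. Define
$Z\subset\PP^n_{\mathcal O}\times_{\mathcal O}\PP^r_{\mathcal O}$ by
\begin{equation}
\label{E2.6.1}\tag{E2.6.1}
w_0\,\widetilde g_i=\pi y_0^{d_i}w_i\quad(1\leq i\leq r),\qquad
\sum_{i=0}^r\widetilde c_iw_i^2+\pi\widetilde h\,w_0^2=0 .
\end{equation}
Here $\widetilde g_i$ is homogenized in degree $d_i$ with the variable
$y_0$, while $\widetilde c_i$ and $\widetilde h$ are homogenized in
degree $d$.

Consider the chart $y_0=w_0=1$. On the generic fiber we have
$w_i=g_i/\pi$, and this fiber is the affine part of $Y_\pi$. The
special fiber is given by $g_1=\dots=g_r=q=0$. It has a component with
function field $F(V)$, of dimension $b+r-1=n-1$. By the Jacobian
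criterion, $Z$ is smooth over $\mathcal O$ at the generic point of this
component. Its local ring there is a discrete valuation ring with
fraction field $K$ and residue field $F(V)$.

Since $[K':K]$ is odd, the formula $\sum e_jf_j=[K':K]$ provides an
extension of this valuation to $K'$ with odd residue degree. Let $R$ be
its valuation ring and $k'$ its residue field. Let $\beta\in B(k')$ be
the point defined by $F\subset F(V)\subset k'$.

Step 3: Specialization of the curve. The functions $w_i=g_i/\pi$ lift
$\gamma$ to a morphism $\PP^1_{K'}\to Z$. Let $z_0,\dots,z_l$ be a
chain as in Lemma \ref{lem2.3}. We claim that every $z_j$ has the form
$(\beta,w)$ with $w\in V(k')$.

This is true of $z_0$. Suppose it is true of $z_j$. By Lemmas
\ref{lem2.2} and \ref{lem2.5} the point $w$ is generic, so $w_0\neq0$.
The next curve of the chain passes through $z_j$, so it is not
contained in $w_0=0$. On the special fiber, \eqref{E2.6.1} gives
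$w_0\widetilde g_i=0$. Hence the first projection maps this curve into
$B$. The projected curve passes through the generic point $\beta$, and
$B$ is not uniruled. So the projected curve is constant. The last
equation in \eqref{E2.6.1} now shows that the curve lies in
$\{\beta\}\times V$. This proves the claim for $z_{j+1}$.

Step 4: Conclusion. By the claim and Lemma \ref{lem2.2}, we have
$z_l=(\beta,w)$ with $w$ generic in $V$. So the lift of
$\gamma(\infty)$ lies in the chart $y_0=w_0=1$ and has coordinates in
$R$. Some $n-1$ of these coordinates have residues that are
algebraically independent over $\CC$. These coordinates are
algebraically independent over $\Lambda$, because a relation among them
could be scaled to have coefficients in $\mathcal O$ and nonzero
reduction. Since $w_i=g_i(y)/\pi$, the point $\gamma(\infty)$ of
$Y_\pi$ is generic. This contradicts Step 1.
\end{proof}

\section{Endomorphisms of $P_{\Omega-\xi}$}
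\label{sec3}

\begin{theorem}
\label{thm3.1}
Suppose that $d\leq n$ and that $Y$ is $R$-incompressible. Then every
injective morphism $\phi:P_{\Omega'}\to P_\Omega$ is a linear
isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{lem1.1}(3), we can write $f=f^{(1)}+\dots+f^{(m)}$ with
$f^{(m)}\neq0$.

Step 1: The lowest part. The valuation $\nu_0\circ\phi$ has
$\rho\geq1$, and its weight is $-d_0>0$ by \eqref{E1.2.1}. Lemma
\ref{lem1.3}(2) gives $-d_0\geq-d_0\rho$. Hence $\rho=1$, equality
holds, and $\nu_0\circ\phi$ is the valuation $\nu_0$ of $P_{\Omega'}$.

It follows that the graded homomorphism
$\phi_1:P_{\Omega'}\to P_\Omega$ given by $t\mapsto f^{(1)}$ is
injective. The two algebras have the same Hilbert series, so $\phi_1$
is bijective. Taking the parts of degree $d-1$ in \eqref{E1.1.1} shows
that $\phi_1$ preserves the bracket. After replacing $\phi$ by
$\phi\circ\phi_1^{-1}$, we have $\Omega'=\Omega$ and $f^{(1)}=t$. It
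remains to prove that $m=1$.

Step 2: The highest part. Let $K=\Bbbk(Y)$ and
$y=t/t_{n+1}\in K^{n+1}$. Substituting $t\mapsto sy$ defines an
injective homomorphism $P_\Omega\to K[s]$. So $\Omega(f(sy))=0$, and
$$\gamma(s)=\bigl[\,y+sf^{(2)}(y)+\dots+s^{m-1}f^{(m)}(y)\,\bigr]$$
defines a morphism $\PP^1_K\to Y$. Its value at $0$ is the tautological
point. By hypothesis $\gamma(\infty)=[f^{(m)}(y)]$ is generic.

Thus $g(f^{(m)})\neq0$ for every nonzero homogeneous $g\in P_\Omega$.
It follows that $\deg\phi(g)=m\deg g$ for all nonzero $g\in P_\Omega$,
that is, $\nu_\infty\circ\phi=m\nu_\infty$. Now \eqref{E1.2.1} gives
$d_0=md_0$. Since $d_0\neq0$, we get $m=1$.
\end{proof}

\begin{theorem}
\label{thm3.2}
Suppose that $d\leq n$, that $Y$ is $R$-incompressible, and that
$\xi\neq0$. Let $\phi$ be an injective endomorphism of
$P_{\Omega-\xi}$, and let $N=Q(P_{\Omega-\xi})$. If $[N:\phi(N)]$ is
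odd, then $\phi$ is a linear automorphism.
\end{theorem}

\begin{proof}
Since the degree is odd, there is a valuation $\mu=\ord_E$ of $N$ with
$\mu\circ\phi=e\nu_\infty$ for some $e\geq1$, whose residue field $K'$
has odd degree over $\Bbbk(Y)$. Here $\Bbbk(Y)$ is embedded in $K'$ by
$\phi$. The valuation $\mu$ is negative on
$\phi(t_1)\in P_{\Omega-\xi}$. So its center on $\overline X_\xi$ lies
in $Y$.

Suppose $\mu\neq\nu_\infty$. Then $E$ is exceptional over the smooth
variety $\overline X_\xi$. Such a divisor is ruled, by Abhyankar's
theorem \cite[Theorem VI.1.2]{Ko2}. So $K'=K_1(s)$, where $K_1$ has
transcendence degree $n-2$ over $\Bbbk$. The tautological point of
$Y(K_1(s))$ extends to a morphism $\gamma_1:\PP^1_{K_1}\to Y$. Define
$\gamma:\PP^1_{K'}\to Y$ by $\gamma(u)=\gamma_1(s+u)$. Then $\gamma(0)$
is t, the tautological point, while $\gamma(\infty)\in Y(K_1)$ is not
generic because $\dim Y=n-1$. This contradicts the hypothesis.

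Hence $\nu_\infty\circ\phi=e\nu_\infty$. By \eqref{E1.2.1} we have
$d_0=ed_0$, so $e=1$. Lemma \ref{lem1.1}(4) finishes the proof.
\end{proof}

\section{Endomorphisms of $A_\Omega$}
\label{sec4}

Write $\rd t=\rd t_1\wedge\dots\wedge\rd t_{n+1}$. Let $\eta$ be $1/d$
times the contraction of $\rd t$ with the Euler vector field. Then
$$\rd\Omega\wedge\eta=\Omega\,\rd t,\qquad
\rd\Omega'\wedge\eta=\Omega'\,\rd t,\qquad
\rd\eta=\tfrac{n+1}{d}\,\rd t.$$
The $\Omega_{t_i}$ form a regular sequence, so their Koszul complex is
exact. In particular, a polynomial $n$-form $\theta$ with
$\rd\Omega\wedge\theta=0$ equals $\rd\Omega\wedge\beta$ for some
polynomial $(n-1)$-form $\beta$.

The following lemma is a special case of the torsion-freeness of the
Brieskorn lattice \cite{Se}.

\begin{lemma}
\label{lem4.1}
If $p\in\Bbbk[x]$ and $p(\Omega)\,\rd t=\rd\Omega\wedge\rd\beta$ for a
polynomial $(n-1)$-form $\beta$, then $p=0$.
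\end{lemma}

\begin{proof}
After passing to a homogeneous component, we must exclude
$\Omega^k\rd t=\rd\Omega\wedge\rd\beta$. This is impossible for $k=0$,
since $\rd\Omega$ vanishes at the origin. For $k\geq1$ it says that
$\rd\Omega\wedge(\Omega^{k-1}\eta-\rd\beta)=0$. So
$\Omega^{k-1}\eta-\rd\beta=\rd\Omega\wedge\beta'$ for some $\beta'$.
Differentiating gives
$$\bigl(k-1+\tfrac{n+1}{d}\bigr)\,\Omega^{k-1}\rd t
=-\rd\Omega\wedge\rd\beta',$$
and the lemma follows by induction on $k$.
\end{proof}

\begin{lemma}
\label{lem4.2}
Let $\phi:A_{\Omega'}\to A_\Omega$ be an injective homomorphism of
commutative algebras, with Jacobian determinant $J$.
\begin{enumerate}
\item $\phi$ preserves the bracket if and only if
$\phi(\Omega')=p(\Omega)$ and $J=p'(\Omega)$ for some $p\in\Bbbk[x]$.
The same holds for embeddings of the fraction fields, with
$p\in\Bbbk(x)$.
\item If $\phi$ preserves the bracket and $d_0\neq0$, then $p=cx$ for
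some $c\in\Bbbk^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\phi$ preserves the bracket. Then every bracket of
$\phi(\Omega')$ with $n-1$ of the $f_i$ is zero. The $\rd f_i$ form a
basis of the rational $1$-forms, so
$\rd\phi(\Omega')\wedge\rd\Omega=0$. Hence $\phi(\Omega')$ is algebraic
over $\Bbbk(\Omega)$. All fibers of $\Omega$ are nonempty and
irreducible, so $\phi(\Omega')=p(\Omega)$, and $p$ is a polynomial when
$\phi(\Omega')$ is.

Whenever $\phi(\Omega')=p(\Omega)$, the chain rule gives
$$J\cdot\phi(\{g_1,\dots,g_n\})
=p'(\Omega)\,\{\phi(g_1),\dots,\phi(g_n)\}.$$
Both implications follow.

(2) By Lemma \ref{lem1.1}(3), $p(0)=0$. Write $p=x\,p_1(x)$ and
$\eta'=f^*\eta$. Pull back the identities for $\Omega'$ and $\eta$, and
use $J=p'(\Omega)\neq0$. This gives
$$\rd\Omega\wedge\eta'=p(\Omega)\,\rd t,\qquad
\rd\eta'=\tfrac{n+1}{d}\,p'(\Omega)\,\rd t.$$
The first identity shows that
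$\eta'-p_1(\Omega)\eta=\rd\Omega\wedge\beta$ for some $\beta$.
Differentiate this, using the second identity and $p'=p_1+xp_1'$. We
obtain
$$\bigl(\tfrac{n+1}{d}-1\bigr)\,\Omega\,p_1'(\Omega)\,\rd t
=-\rd\Omega\wedge\rd\beta .$$
Since $d\neq n+1$, Lemma \ref{lem4.1} yields $p_1'=0$.
\end{proof}

\begin{theorem}
\label{thm4.3}
Suppose that $d_0\neq0$ and that every injective endomorphism of
$P_\Omega$ is a linear automorphism. Then every injective morphism
$\phi:A_{\Omega'}\to A_\Omega$ is a linear isomorphism.
\end{theorem}

\begin{proof}
We have $f(0)=0$, and Lemma \ref{lem4.2} gives $\Omega'(f)=c\,\Omega$
and $J=c$. So the linear part $L$ of $f$ satisfies
$\Omega'\circ L=c\,\Omega$ and $\det L=c$. By Lemma \ref{lem1.1}(1) it
is an isomorphism of Nambu-Poisson algebras. We may thus assume that
$$\Omega'=\Omega,\qquad f^{(1)}=t,\qquad \Omega(f)=\Omega,\qquad J=1.$$
Suppose that $S=\{j\geq2\mid f^{(j)}\neq0\}$ is nonempty. The map
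$$t\longmapsto s^{-1}f(st)=t+\sum_{j\in S}s^{j-1}f^{(j)}$$
fixes $\Omega$ and has Jacobian determinant $1$. So it defines an
endomorphism of $A_\Omega[s]$ that is linear over the central subring
$\Bbbk[\Omega,s]$.

Write $f^{(j)}=\Omega^{k_j}h_j$, where the vector $h_j$ is nonzero
modulo $\Omega$. Choose integers $k\geq0$ and $l\geq1$ with
$$k/l=\min_{j\in S}\ k_j/(j-1),$$
and let $S'\subseteq S$ be the set where the minimum is attained. Let
$C=A_\Omega[u]/(\Omega-u^l)$, with $u$ central. It is free over
$\Bbbk[u]$, and $C/uC=P_\Omega$.

Fix $\sigma\in\Bbbk$, and change base along
$\Bbbk[\Omega,s]\to\Bbbk[u^{\pm1}]$, where $\Omega\mapsto u^l$ and
$s\mapsto\sigma u^{-k}$. We obtain a $\Bbbk[u^{\pm1}]$-linear
endomorphism of $C[u^{-1}]$ with
$$t\longmapsto t+\sum_{j\in S}\sigma^{j-1}u^{lk_j-k(j-1)}h_j .$$
No exponent of $u$ is negative, so this endomorphism preserves $C$.
Modulo $u$ it gives an endomorphism $\psi_\sigma$ of $P_\Omega$ with
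$$\psi_\sigma(t)=t+\sum_{j\in S'}\sigma^{j-1}h_j .$$

By the hypothesis and Lemma \ref{lem1.1}(1)--(3), $P_\Omega$ has only
finitely many endomorphisms. So the polynomial function
$\sigma\mapsto\psi_\sigma(t)$ is constant. Hence $h_j=0$ in $P_\Omega$
for every $j\in S'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
By Theorem \ref{thm2.6}, $Y$ is $R$-incompressible. Part (1) is Theorem
\ref{thm3.1}, and part (2) then follows from Theorem \ref{thm4.3}. Part
(3) is Theorem \ref{thm3.2}. The final assertion follows from Lemma
\ref{lem1.1}(1,2).
\end{proof}

The condition $d_0\neq0$ cannot be removed from Theorem \ref{thm4.3}.

\begin{example}
\label{ex4.4}
Let $d=n+1$ and $f=\Omega\cdot t$. Then $\Omega(f)=\Omega^{d+1}$ and
$J=(d+1)\Omega^{d}$. By Lemma \ref{lem4.2}(1), $f$ defines an injective
endomorphism of $A_\Omega$. Its image contains no nonzero linear form,
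so $A_\Omega$ does not have the Dixmier property.
\end{example}

\section{Potentials of degree $n+1$ and $n+2$}
\label{sec5}

We first recall two facts from birational geometry.

\begin{lemma}
\label{lem5.1}
\begin{enumerate}
\item Let $\theta\neq0$ be a regular top-degree form on a smooth
projective variety, and let $\psi$ be a dominant rational self-map. If
$\psi^*\theta=c\theta$ with $c\in\mathbb Q$, then $\deg\psi=c^2$.
\item If $d\in\{n+1,n+2\}$ and $\xi\neq0$, then the birational
self-maps of $\overline X_\xi$ form a finite subgroup of
$PGL_{n+2}(\Bbbk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reduce to $\Bbbk=\CC$ and integrate $\theta\wedge\overline\theta$.

(2) For $d=n+1$, the variety $\overline X_\xi$ is a smooth hypersurface
of degree $n+1\geq4$ in $\PP^{n+1}$. All birational self-maps of such a
hypersurface are automorphisms, by the superrigidity theorem of
Iskovskikh--Manin and de Fernex \cite{dF}. For $d=n+2$ the canonical
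bundle is trivial, so birational self-maps are isomorphisms in
codimension one. In both cases the Picard group is generated by the
hyperplane class, since $n\geq3$. So the maps are projective
transformations. There are finitely many by \cite[Theorem 1]{MM}.
\end{proof}

\begin{theorem}
\label{thm5.2}
If $d\in\{n+1,n+2\}$, then every endomorphism $\phi$ of
$Q(P_{\Omega-\xi})$ is bijective.
\end{theorem}

\begin{proof}
Case 1: $\xi\neq0$ and $d=n+2$. The form $\omega$ is regular on
$\overline X_\xi$, so Lemma \ref{lem5.1}(1) applies with $c=1$.

Case 2: $\xi\neq0$ and $d=n+1$. By Lemma \ref{lem1.3}, the divisorial
valuations of weight $0$ are the multiples of $\nu_\infty$. By
\eqref{E1.2.1}, $\nu_\infty$ is therefore the only extension of
$\nu_\infty$ along $\phi$. Write $\nu_\infty\circ\phi=e\nu_\infty$, and
let $\psi$ be the induced rational self-map of $Y$. Then
$\deg\phi=e\deg\psi$.

The residue $\theta$ of $\omega$ along $Y$ is a nonzero regular form.
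Taking residues in $\phi(\omega)=\omega$ gives $e\,\psi^*\theta=\theta$.
By Lemma \ref{lem5.1}(1), $\deg\psi=e^{-2}$. Hence $e=\deg\psi=1$.

Case 3: $\xi=0$. With $\lambda=t_{n+1}$ we have
$Q(P_\Omega)=\Bbbk(Y)(\lambda)$ and
$$\omega=\lambda^{-d_0-1}\,\rd\lambda\wedge\theta$$
for a rational top-degree form $\theta$ on $Y$. Since $d\geq n+1$, the
variety $Y$ is not uniruled. So $\phi$ maps $\Bbbk(Y)$ into itself and
induces a dominant rational self-map $\psi$ of $Y$. Put
$z=\phi(\lambda)$ and $v=\theta/\psi^*\theta\in\Bbbk(Y)^\times$. The
equation $\phi(\omega)=\omega$ becomes
\begin{equation}
\label{E5.2.1}\tag{E5.2.1}
z^{-d_0-1}\,\partial z/\partial\lambda=v\,\lambda^{-d_0-1}.
\end{equation}

Suppose $d_0=1$. Then $Y$ is canonically embedded and $\psi^*$ is
bijective on its canonical forms. So $\psi$ is an automorphism. By
\eqref{E5.2.1}, $z^{-1}=v\lambda^{-1}+v'$ with $v'\in\Bbbk(Y)$. Hence
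$\phi$ is bijective.

Suppose $d_0=0$. The residue of \eqref{E5.2.1} at $\lambda=0$ shows
that $v$ is a nonzero integer, and then $z=v'\lambda^{v}$ with
$v'\in\Bbbk(Y)^\times$. Here $\theta$ is regular, so Lemma
\ref{lem5.1}(1) gives $\deg\psi=v^{-2}$. Hence $v=\pm1$ and
$\deg\psi=1$, and $\phi$ is bijective.
\end{proof}

\begin{theorem}
\label{thm5.3}
If $d\in\{n+1,n+2\}$, then every automorphism of $Q(A_\Omega)$ is
linear.
\end{theorem}

\begin{proof}
Let $f$ be the corresponding birational self-map of $\mathbb A^{n+1}$.
By Lemma \ref{lem4.2}(1), applied to $f$ and to its inverse,
$\Omega(f)=p(\Omega)$ with $p\in\Bbbk(x)$ of degree one. Let $C$ be an
irreducible component of the curve $\mu^d=p(\lambda^d)$ in
$(\Bbbk^\times)^2$. For general $(\lambda,\mu)\in C$, the formula
$t\mapsto\mu^{-1}f(\lambda t)$ defines a birational self-map of
$\overline X_1$. By Lemma \ref{lem5.1}(2), this is a projective
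transformation $L$ that does not depend on $(\lambda,\mu)$.

Let $\zeta$ be a primitive $d$-th root of unity. Multiplication of
$\mu$ by $d$-th roots of unity permutes the components of the curve
transitively. So $C$ is stable under
$(\lambda,\mu)\mapsto(\zeta\lambda,\zeta'\mu)$ for some $\zeta'$ with
$\zeta'^d=1$. Regarding $\zeta$ and $\zeta'$ as scalings of
$\mathbb A^{n+1}$, we get $L\zeta=\zeta'L$. In particular
$\zeta'\neq1$. The fixed locus in $\PP^{n+1}$ of a nontrivial scaling
consists of the origin and the hyperplane at infinity. So $L$ preserves
both, and $L\in GL_{n+1}(\Bbbk)$ with $\Omega\circ L=\Omega$.

On the fiber $\Omega=\lambda^d$ we now have $f(t)=(\mu/\lambda)Lt$.
Hence $f(t)=g(\Omega)Lt$ for some $g\in\Bbbk(x)$, and
$p(x)/x=g(x)^d$. The zeros and poles of $p(x)/x$ have order at most
$2<d$. So $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
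(1) For the fields, use Theorem \ref{thm5.2} when $d\leq n+2$, and
\cite[Theorem 0.8]{HTWZ2} when $d\geq n+3$.

Let $\phi$ be an injective endomorphism of $P_{\Omega-\xi}$. The
valuation $\nu=\nu_\infty\circ\phi$ has $\rho<0$ and weight $d_0$. If
$d_0>0$, then Lemma \ref{lem1.3}(1) gives $\nu=\nu_\infty$. If $d_0=0$,
it gives $\nu=-\rho\,\nu_\infty$. In that case $\rho=-1$, because
$\phi$ is bijective on the fraction field. By Lemma \ref{lem1.1}(4),
$\phi$ is a linear automorphism.

(2) For $d\geq n+2$, apply the preceding paragraph and Theorem
\ref{thm4.3}. For $d=n+1$, see Example \ref{ex4.4}.

(3) For $d\geq n+3$ this is \cite[Theorem 0.11]{HTWZ2}. Otherwise,
Theorem \ref{thm5.3}, the proof of (1) and Lemma \ref{lem1.1}(1) show
that all three groups equal $G_\Omega$.

(4) Let $d=n+1$ and $\xi\neq0$. An automorphism of the field is a
projective transformation of $\overline X_\xi$ by Lemma
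\ref{lem5.1}(2). It preserves $Y$, the polar divisor of $\omega$, and
hence it preserves $X_\xi$.

Let $\xi=0$, and use the notation of Case 3 in the proof of Theorem
\ref{thm5.2}. For nonconstant $v'\in\Bbbk(Y)$, consider the
automorphism over $\Bbbk(Y)$ given by $\lambda\mapsto v'\lambda$ if
$d_0=0$, and by $\lambda^{-1}\mapsto\lambda^{-1}+v'$ if $d_0=1$. It
preserves $\omega$ and is not linear. By the proof of (1), it is not an
automorphism of $P_\Omega$.

Finally, let $\Omega=\sum_it_i^{n+2}$ and $\xi\neq 0$. After rescaling
the coordinate $t_0$ of $\PP^{n+1}$, the equation of $\overline X_\xi$
is $\sum_{i=0}^{n+1}t_i^{n+2}=0$. The cyclic permutation of
$t_0,t_1,t_2$ has determinant $1$ and fixes this equation, so it
preserves $\omega$. It does not preserve the divisor $Y=\{t_0=0\}$.
\end{proof}

Corollary \ref{cor0.4} follows from Theorem \ref{thm0.2} when
$d\leq n$, and from Theorem \ref{thm0.3} when $d\geq n+1$.

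\end{document}
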